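\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\bt}{\boxtimes}
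\newcommand{\ot}{\otimes}

\begin{document}

\title[A short proof of Ostrik's theorem]{A short proof of Ostrik's theorem on symmetric fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ostrik's theorem that every symmetric fusion category in characteristic $p>0$ admits a symmetric tensor functor to the Verlinde category $\Ver_p$. The proof uses neither lifting to characteristic zero nor any existence theorem for fiber functors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
We work over an algebraically closed field $\kk$ of characteristic $p>0$. A \emph{symmetric fusion category} is a semisimple $\kk$-linear rigid symmetric monoidal category in which the unit object $\be$ is simple, morphism spaces are finite dimensional, and the simple objects fall into finitely many isomorphism classes. By a \emph{tensor functor} we always mean a $\kk$-linear symmetric monoidal functor.

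In characteristic zero, Deligne \cite{D2} proved that every such category has a tensor functor to the category $\sVec$ of super vector spaces. The examples of \cite{GK,GM} show that a larger target is needed in characteristic $p$. Let $\Ver_p$ be the \emph{Verlinde category}, obtained from the representations of the cyclic group of order $p$ by killing the negligible morphisms, see Section \ref{ver}. The purpose of this paper is to give a short proof of the following result of Ostrik.

\begin{theorem}[\cite{O} Theorem 1.5]\label{main}
For every symmetric fusion category $\C$ over $\kk$ there exists a tensor functor $\C\to\Ver_p$.
\end{theorem}

\subsection{}
We know of two earlier proofs. Ostrik introduces the Frobenius functor and sorts a minimal counterexample into four types, using the fusion rules and the subcategories of $\Ver_p$. This reduces the theorem to categories of nonzero global dimension. He lifts those to characteristic zero by the deformation theory of \cite[Section 9]{ENO}, applies Deligne's theorem, and returns to characteristic $p$ by the faithfulness of lifting. Coulembier, Etingof and Ostrik \cite{CEO1} avoid lifting and treat all Frobenius exact categories of moderate growth. Their argument compares several Frobenius functors, constructs the perfection of a tensor category, and applies the characterization of Tannakian categories from \cite{Co}. For extensions of Theorem \ref{main} to finite categories which are not semisimple, see \cite{EO} and, with the higher Verlinde categories as targets, the recent papers \cite{CF,OA}.

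The proof below needs no lifting, no form of Deligne's theorem, no Tannakian theory and no ind-objects. Beyond the formalism of duals, traces and modules, we quote two facts: the existence and uniqueness of the Frobenius-Perron dimension of objects, and the fact that $\Ver_p$ is a symmetric fusion category. The fusion rules of $\Ver_p$ play no role, apart from the presence of an odd line when $p>2$.

\subsection{}
The proof is an induction based on the following notion.

\begin{definition}\label{red}
A \emph{reduction} of a symmetric fusion category $\C$ is a tensor functor $F:\C\to\D\bt\Ver_p$, where $\D$ is a symmetric fusion category, such that for some simple object $X\not\simeq\be$ the object $F(X)$ has a direct summand $\be\bt L$ with $L\ne0$.
\end{definition}

Given a reduction, one can always take $\D$ smaller than $\C$ (Lemma \ref{descent}). So it suffices to find one reduction of each $\C\not\simeq\Vect$. If the global dimension of $\C$ is zero, a short computation in the Grothendieck ring shows that the Frobenius functor is a reduction. If it is nonzero, then the sum $\bigoplus X^*\ot X$ over the simple objects is a separable commutative algebra. Modules over this algebra provide a reduction unless all simple objects are invertible, and that case is easy. For the representations of a finite group, this step is just restriction to the centralizer of a noncentral element. It takes the place of both lifting and Deligne's theorem.

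\subsection{}
Most of the tools are known; we prove them in the form we need. The Frobenius functor, the proof of its additivity, and the idea of descending on Frobenius-Perron dimensions are due to Ostrik \cite{O}. Related descents by means of Frobenius functors occur in \cite[Section 10]{EO} and \cite{OA}. Lemma \ref{cauchy} is a relative of \cite[Lemma 4.1]{O}, and for $p=2$ it is essentially \cite[Remark 4.2]{O}; it is also analogous to the Cauchy theorems of \cite{KSZ,NS}. The algebra in the proof of Lemma \ref{canon} is the canonical algebra of Longo and Rehren \cite{LR} and M\"uger \cite{M}, whose separability is well known. Its image in $\C$ is the algebra of functions on Deligne's fundamental group \cite[Section 8]{D1}; see \cite{W} for a related construction. Lemmas \ref{crit} and \ref{mod} are standard, cf.\ \cite{KO}, and modules over commutative algebras are used to study incompressible categories in \cite{CEO2}. The case where all simple objects are invertible is classical, see \cite{JS}.

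What is new, as far as we know, is the use of the canonical algebra as an inductive step in the construction of a fiber functor, together with an induction in which the Frobenius functor is needed only for a single nonvanishing statement.

\section{Preliminaries}

In this section $\C$ is a symmetric fusion category. We write $c$ for its symmetry, $K(\C)$ for its Grothendieck ring, which is commutative, and $\cO(\C)$ for a set of representatives of its simple objects containing $\be$. Associativity and unit constraints are suppressed. Our general reference is \cite{EGNO}.

\subsection{Dimensions}\label{dims}
The \emph{dimension} of $X\in\C$ is the scalar
$$\dim(X)=\Tr(\id_X)=\ev_X\circ c_{X,X^*}\circ\coev_X\in\kk.$$
It does not depend on the choice of a dual, defines a ring homomorphism $K(\C)\to\kk$, and satisfies $\dim(X^*)=\dim(X)$. The \emph{global dimension} of $\C$ is
$$\dim(\C)=\sum_{X\in\cO(\C)}\dim(X)^2\in\kk.$$

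Exactly one ring homomorphism $\FPdim:K(\C)\to\BR$ is positive on all nonzero objects, and its values on such objects are at least $1$, see \cite[Propositions 3.3.4 and 3.3.6]{EGNO}. In particular, a tensor product of nonzero objects is nonzero. A tensor functor between symmetric fusion categories cannot kill an object $X\ne0$, because $\be$ is a summand of $X\ot X^*$. By uniqueness it therefore preserves $\FPdim$. We define the \emph{size} of $\C$ as
$$|\C|=\sum_{X\in\cO(\C)}\FPdim(X).$$

\subsection{External tensor product}
Let $\A$ be a $\kk$-linear additive symmetric monoidal category. The objects of $\C\bt\A$ are finite direct sums of symbols $X\bt V$ with $X\in\C$ and $V\in\A$, and
$$\Hom(X\bt V,X'\bt V')=\Hom(X,X')\ot_\kk\Hom(V,V').$$
The tensor product and the symmetry are defined factorwise. Every object is isomorphic to one of the form $\bigoplus_{Y\in\cO(\C)}Y\bt V_Y$, and a morphism between two such objects is a family of morphisms $V_Y\to V'_Y$. If $\A$ is a symmetric fusion category, then so is $\C\bt\A$, and both $\dim$ and $\FPdim$ are multiplicative with respect to $\bt$. Since $\C$ is symmetric, we have a tensor functor
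$$\mu:\C\bt\C\to\C,\qquad X\bt Y\mapsto X\ot Y.$$

\subsection{Invertible objects}\label{inv}
An object $X$ is \emph{invertible} if $X^*\ot X\simeq\be$. We need three remarks about such an object.

(a) We have $\dim(X)=\pm1$ and $c_{X,X}=\dim(X)\,\id$. Indeed, $X\ot X$ is simple, so $c_{X,X}$ is a scalar $\lambda=\pm1$, and $0\ne\dim(X)=\Tr(c_{X,X})=\lambda\dim(X)^2$.

(b) Every isomorphism $u:X^{\ot n}\to\be$ satisfies $u\ot\id_X=\id_X\ot u$. Indeed, by naturality the two sides differ by $c_{X,X^{\ot n}}$, which by (a) is the scalar $\dim(X)^n=\dim(\be)=1$.

(c) If $p>2$, $X\ot X\simeq\be$ and $\dim(X)=-1$, then the direct sums of copies of $\be$ and $X$ form a category tensor equivalent to $\sVec$. Indeed, send the odd line to $X$ and use an isomorphism $u:X\ot X\to\be$ as the monoidal structure. It is compatible with associativity by (b) and with the symmetry by (a).

\subsection{Separable algebras}
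Let $A$ be a commutative associative algebra in $\C$, with multiplication $m$ and unit $\eta$. It is \emph{separable} if there is a morphism $e:\be\to A\ot A$ such that $me=\eta$ and
\begin{equation}\label{central}
(m\ot\id)(\id\ot e)=(\id\ot m)(e\ot\id):A\to A\ot A.
\end{equation}
Clearly separability passes to quotient algebras and to images under tensor functors.

A pairing $b:A\ot A\to\be$ is \emph{perfect} if the induced morphism $A\to A^*$ is invertible. As $A$ and $A^*$ have the same length, this holds as soon as $b$ is nonzero on $Z\ot A$ for every nonzero subobject $Z\subset A$.

\begin{lemma}\label{crit}
Let $A$ be a commutative algebra with $\Hom(\be,A)=\kk\eta$ and $\dim(A)\ne0$. Let $\eps:A\to\be$ be the morphism with $\eps\eta=\id$. If the pairing $b=\eps m$ is perfect, then $A$ is separable.
\end{lemma}

\begin{proof}
The pairing $b$ makes $A$ its own dual. Let $e:\be\to A\ot A$ be the corresponding coevaluation, so that $(\id\ot b)(e\ot\id)=\id$. The bijection
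$$\Hom(A,A\ot A)\to\Hom(A\ot A,A),\qquad f\mapsto(\id\ot b)(f\ot\id),$$
sends the left side of \eqref{central} to $m$. It also sends the right side to $m$, because $b(m\ot\id)=b(\id\ot m)$. Thus \eqref{central} holds. By commutativity $\eps me=b\,c_{A,A}\,e=\dim(A)$, whence $me=\dim(A)\eta$. It remains to divide $e$ by $\dim(A)$.
\end{proof}

\begin{lemma}\label{mod}
Let $A$ be a separable commutative algebra in $\C$ and let $X$ be a simple summand of $A$. Then there are a symmetric fusion category $\D$ and a tensor functor $F:\C\to\D$ such that $\be$ is a summand of $F(X)$.
\end{lemma}

\begin{proof}
The $A$-modules in $\C$ form an abelian symmetric monoidal category $\D$, with product $\ot_A$ and unit object $A$. The free module functor $F(Y)=A\ot Y$ is a tensor functor, and
\begin{equation}\label{free}
\Hom_\D(F(Y),M)=\Hom_\C(Y,M).
\end{equation}
For any module $M$, the action $a:A\ot M\to M$ has the section $(\id\ot a)(e\ot\id)$, which is $A$-linear by \eqref{central}. So every module is a summand of a free one. Free modules have duals, and they are projective by \eqref{free}, since $\C$ is semisimple. Hence $\D$ is rigid and semisimple. It has finitely many simple objects, as each is a summand of some $F(Y)$ with $Y\in\cO(\C)$.

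In particular $A$ is a direct sum of minimal ideals $A_i$, and $X$ occurs in one of them. Each $A_i\simeq A/\bigoplus_{j\ne i}A_j$ is a separable commutative algebra. Replacing $A$ by a suitable $A_i$, we may assume that the unit object of $\D$ is simple. Then $\D$ is a symmetric fusion category, and $\Hom_\D(F(X),A)\ne0$ by \eqref{free}.
\end{proof}

\section{Frobenius functor}

This section recalls, with proofs, the constructions that we take from \cite[Section 3]{O}.

\subsection{Verlinde category}\label{ver}
Let $C_p=\langle\sigma\rangle$ be a group of order $p$, and let $\Rep(C_p)$ be the category of its finite dimensional representations over $\kk$. A morphism $f:V\to W$ in $\Rep(C_p)$ is \emph{negligible} if $\Tr(fu)=0$ for all morphisms $u:W\to V$. The negligible morphisms form a tensor ideal, and $\Ver_p$ is the quotient by this ideal. We write $V\mapsto\overline V$ for the quotient tensor functor. By \cite[Proposition 3.8]{BW}, $\Ver_p$ is a symmetric fusion category: the Jordan blocks of sizes $1,\dots,p-1$ give its simple objects, and free modules become zero. Note that $\overline V\ne0$ if $p\nmid\dim_\kk V$, since then $\id_V$ is not negligible.

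\begin{lemma}\label{odd}
If $p>2$, there is a tensor functor $\sVec\to\Ver_p$.
\end{lemma}

\begin{proof}
The Jordan block $I$ of size $p-1$ fits into exact sequences
$$0\to I\to\kk[C_p]\to\kk\to0,\qquad 0\to\kk\to\kk[C_p]\to I\to0.$$
Tensor the first one with $I$ and compare it with the second. By Schanuel's lemma, $I\ot I$ and $\kk$ agree up to free summands. So $\overline I\ot\overline I\simeq\be$ and $\dim(\overline I)=-1$, and \ref{inv} (c) applies.
\end{proof}

\subsection{The construction}
For a $\kk$-linear category $\A$, let $\A^{(1)}$ be the same category with $\lambda\in\kk$ acting on morphisms as $\lambda^p$. Since $\kk$ is perfect, $\A^{(1)}$ is a symmetric fusion category whenever $\A$ is one.

\begin{proposition}\label{frob}
For every symmetric fusion category $\C$ there is a tensor functor $\Fr:\C\to\C^{(1)}\bt\Ver_p$ with
\begin{equation}\label{frform}
\Fr(X)\simeq\bigoplus_{Y\in\cO(\C)}Y\bt\overline{\Hom(Y,X^{\ot p})},
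\end{equation}
where $\sigma$ permutes the factors of $X^{\ot p}$ cyclically.
\end{proposition}

\begin{proof}
Let $\C^{C_p}$ be the category of objects of $\C$ with an action of $C_p$. Since $\C$ is semisimple, the tensor functor $\C\bt\Rep(C_p)\to\C^{C_p}$, $Y\bt V\mapsto Y\ot V$, is an equivalence, with inverse $M\mapsto\bigoplus_YY\bt\Hom(Y,M)$. The shuffle isomorphisms $X^{\ot p}\ot Z^{\ot p}\simeq(X\ot Z)^{\ot p}$ make $X\mapsto X^{\ot p}$ a (non-additive) symmetric monoidal functor $\C\to\C^{C_p}$. Hence the composite
$$\Fr:\C\to\C^{C_p}\simeq\C\bt\Rep(C_p)\to\C\bt\Ver_p$$
is symmetric monoidal and satisfies \eqref{frform}.

We claim that $\Fr$ is additive. Let $f,g:X\to Z$. The group $C_p$ acts freely on the nonconstant words of length $p$ in two letters, so
$$(f+g)^{\ot p}-f^{\ot p}-g^{\ot p}=\sum_{i=0}^{p-1}\sigma^ih\sigma^{-i}$$
for some morphism $h:X^{\ot p}\to Z^{\ot p}$ in $\C$. The induced map $\Hom(Y,X^{\ot p})\to\Hom(Y,Z^{\ot p})$ is $\sum_i\sigma^ih_*\sigma^{-i}$, where the linear map $h_*$ is composition with $h$. It is negligible, since for an equivariant map $u$ in the opposite direction
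$$\sum_{i=0}^{p-1}\Tr(\sigma^ih_*\sigma^{-i}u)=p\Tr(h_*u)=0.$$
This proves the claim.

Finally $\Fr(\lambda f)=\lambda^p\,\Fr(f)$, so $\Fr$ is $\kk$-linear as a functor to $(\C\bt\Ver_p)^{(1)}=\C^{(1)}\bt\Ver_p^{(1)}$. Raising all matrix entries to the $p$-th power gives a tensor equivalence $\Ver_p\simeq\Ver_p^{(1)}$ which fixes the Jordan blocks, and we use it to identify these two categories.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\C$ be a symmetric fusion category. We first show that $\C$ has a reduction, in the sense of Definition \ref{red}, unless $\C\simeq\Vect$.

\subsection{Categories of global dimension zero}

\begin{lemma}\label{cauchy}
If $\dim(\C)=0$, then there is a simple object $X\not\simeq\be$ such that $p\nmid\dim_\kk\Hom(\be,X^{\ot p})$.
\end{lemma}

\begin{proof}
Put $r=\sum_{X\in\cO(\C)}\dim(X)[X]\in K(\C)\ot\kk$. For simple $X,Y,Z$, the multiplicity of $Z$ in $Y\ot X$ equals that of $X$ in $Y^*\ot Z$. So the coefficient of $[Z]$ in $[Y]r$ is $\dim(Y^*\ot Z)=\dim(Y)\dim(Z)$. In other words $[Y]r=\dim(Y)r$, and therefore $r^2=\dim(\C)r=0$. The ring $K(\C)\ot\kk$ is commutative of characteristic $p$, so
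$$0=r^p=\sum_{X\in\cO(\C)}\dim(X)^p\,[X^{\ot p}].$$
The term $X=\be$ contributes $1$ to the coefficient of $[\be]$. Hence some other term also makes a nonzero contribution.
\end{proof}

\begin{proposition}\label{zero}
If $\dim(\C)=0$, then $\Fr$ is a reduction of $\C$.
\end{proposition}

\begin{proof}
For $X$ as in Lemma \ref{cauchy}, the summand $\be\bt\overline{\Hom(\be,X^{\ot p})}$ of $\Fr(X)$ is nonzero.
\end{proof}

\subsection{Categories of nonzero global dimension}\label{nonzerosec}

\begin{lemma}\label{canon}
If $\dim(\C)\ne0$, then $H=\bigoplus_{X\in\cO(\C)}X^*\ot X$ has the structure of a separable commutative algebra in $\C$.
\end{lemma}

\begin{proof}
We have $H=\mu(A)$ for $A=\bigoplus_{X\in\cO(\C)}X^*\bt X\in\C\bt\C$, so it suffices to give $A$ such a structure. Let $t:\mu(A)\to\be$ be the sum of the evaluations. For every $Z\in\C\bt\C$ the map
$$\Hom(Z,A)\to\Hom(\mu(Z),\be),\qquad f\mapsto\hat f=t\circ\mu(f),$$
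is bijective. Indeed, it is enough to check this for $Z=Y^*\bt X$ with $X,Y$ simple, where it is Schur's lemma. Define $m:A\ot A\to A$ and $\eta:\be\to A$ by $\hat m=t\ot t$ and $\hat\eta=\id_\be$. Then $m(f\ot g)$ corresponds to $\hat f\ot\hat g$. So $m(m\ot\id)$ and $m(\id\ot m)$ both correspond to $t\ot t\ot t$, while $m\,c_{A,A}$ corresponds to $t\ot t$ and $m(\eta\ot\id)$ to $t$. Thus $A$ is a commutative algebra.

We apply Lemma \ref{crit} in the category $\C\bt\C$. Clearly $\Hom(\be,A)=\kk\eta$ and $\dim(A)=\dim(\C)\ne0$. Let $f:Z\to A$ be a nonzero subobject. Then $\hat f\ne0$, so by semisimplicity there is $s:\be\to\mu(Z)$ with $\hat fs=\id_\be$. Identify $\mu(Z^*)$ with $\mu(Z)^*$ and define $g:Z^*\to A$ by $\hat g=s^*$. The morphism $m(f\ot g)\coev_Z$ corresponds to
$$(\hat f\ot s^*)\,\coev_{\mu(Z)}=\hat fs=\id_\be,$$
so it equals $\eta$. Hence $\eps m(f\ot g)\ne0$, and the pairing $\eps m$ is perfect.
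\end{proof}

\begin{proposition}\label{nonzero}
If $\dim(\C)\ne0$ and $\C\not\simeq\Vect$, then $\C$ has a reduction.
\end{proposition}

\begin{proof}
If some separable commutative algebra in $\C$ has a simple summand other than $\be$, then Lemma \ref{mod} gives a reduction $\C\to\D\subset\D\bt\Ver_p$, with $L=\be$. The algebra $H$ has such a summand if some simple object $X$ is not invertible, because $\be$ occurs in $X^*\ot X$ only once.

So assume that all simple objects are invertible. Their classes form a group $\Gamma\ne1$. By \ref{inv} (a), $\dim$ is a homomorphism $\Gamma\to\{\pm1\}\subset\kk^\times$, and the order of $\Gamma$ equals $\dim(\C)$ in $\kk$, so it is prime to $p$.

Suppose that the kernel of this homomorphism contains an element $X$ of order $n>1$. Choose an isomorphism $u:X^{\ot n}\to\be$. Define a multiplication on $A=\bigoplus_{i=0}^{n-1}X^{\ot i}$ by concatenation, followed by applying $u$ to $n$ consecutive factors whenever there are at least $n$ factors. By \ref{inv} (b) the choice of these factors does not matter, so $A$ is associative. It is commutative since $c_{X,X}=\id$. We have $\Hom(\be,A)=\kk\eta$ and $\dim(A)=n\ne0$ in $\kk$, and for $0<i<n$ the multiplication pairs $X^{\ot i}$ with $X^{\ot(n-i)}$ by the isomorphism $u$. So $A$ is separable by Lemma \ref{crit}. It has the summand $X$, and again we get a reduction.

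If instead the kernel is trivial, then $p>2$ and $\C\simeq\sVec$ by \ref{inv} (c). In this case the functor $\C\to\Ver_p=\Vect\bt\Ver_p$ of Lemma \ref{odd} is a reduction.
\end{proof}

\subsection{Completion of the proof}\label{end}

\begin{lemma}\label{descent}
Every reduction $F:\C\to\D\bt\Ver_p$ takes values in $\D'\bt\Ver_p$ for some fusion subcategory $\D'\subset\D$ with $|\D'|\le|\C|-1$.
\end{lemma}

\begin{proof}
Let $T=\bigoplus_{X\in\cO(\C)}X$ and write $F(T)\simeq\bigoplus_{Y\in S}Y\bt V_Y$, where $S\subset\cO(\D)$ and all $V_Y$ are nonzero. Let $\D'\subset\D$ be the full subcategory of direct sums of objects from $S$. Every object of $\C$ is a summand of a multiple of $T$, so $F$ takes values in $\D'\bt\Ver_p$. For $Y,Z\in S$, the objects
$$(Y\ot Z)\bt(V_Y\ot V_Z)\qquad\text{and}\qquad Y^*\bt V_Y^*$$
are summands of $F(T\ot T)$ and $F(T^*)$, and their second factors are nonzero. Hence $Y\ot Z$ and $Y^*$ lie in $\D'$. Also $\be\in S$, so $\D'$ is a fusion subcategory.

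For $X$ and $L$ as in Definition \ref{red}, the summand $\be\oplus X$ of $T$ contributes a summand $\be\oplus L$ to $V_\be$. Thus $\FPdim(V_\be)\ge2$, while $\FPdim(V_Y)\ge1$ for all $Y\in S$. Therefore
\begin{equation*}
|\C|=\FPdim(F(T))=\sum_{Y\in S}\FPdim(Y)\FPdim(V_Y)\ge|\D'|+1.\qedhere
\end{equation*}
\end{proof}

We now prove Theorem \ref{main} by induction on the integer part of $|\C|$. For $\C\simeq\Vect$ there is nothing to prove. Otherwise Propositions \ref{zero} and \ref{nonzero} and Lemma \ref{descent} give a tensor functor $F:\C\to\D'\bt\Ver_p$ with $|\D'|\le|\C|-1$. By induction there is a tensor functor $G:\D'\to\Ver_p$. The composite
$$\C\xrightarrow{\ F\ }\D'\bt\Ver_p\xrightarrow{\ G\bt\id\ }\Ver_p\bt\Ver_p\xrightarrow{\ \mu\ }\Ver_p$$
is the required tensor functor.\qed

\subsection{Examples and complements}

\subsubsection{}
Let $\C=\Rep(G)$ for a finite group $G$ of order prime to $p$. Then $H$ is the algebra of functions on $G$ with the conjugation action, and its minimal ideals correspond to the conjugacy classes. For nonabelian $G$, the reduction of Proposition \ref{nonzero} is restriction to the centralizer of a noncentral element. For abelian $G\ne1$, it is restriction to the kernel of a nontrivial character.

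\subsubsection{}
Let $p=5$ and let $\C$ have two simple objects $\be$ and $X$, with $X\ot X\simeq\be\oplus X$. Then $\dim(X)=3$ and $\dim(\C)=0$, so $\Fr$ is a reduction. Lemma \ref{descent} gives $|\D'|\le\FPdim(X)<2$, that is, $\D'\simeq\Vect$. So the Frobenius functor itself lands in $\Ver_5$, in agreement with \cite[Example 3.6]{O}.

\subsubsection{}
Over an algebraically closed field of characteristic zero, the global dimension of a fusion category never vanishes \cite[Theorem 2.3]{ENO}. The arguments of Sections \ref{nonzerosec} and \ref{end} then apply with $\sVec$ in place of $\Ver_p$. They show that every symmetric fusion category over such a field has a tensor functor to $\sVec$, which is the case of fusion categories in Deligne's theorem \cite{D2}.

\end{document}
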